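# A short proof of the strong and weak Smoluchowski–Kramers rates for stochastic damped wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bréhier and Lei recently obtained strong and weak rates in the small-mass limit of semilinear stochastic damped wave equations. We give a short, elementary proof of both of their theorems, under weaker hypotheses. The strong rate follows from two energy identities for a scalar oscillator. The weak rate follows by exchanging the Fourier modes of the two stochastic convolutions one at a time: by symmetry, each exchange costs only a second difference. The proof also gives endpoint rates and covers Nemytskii nonlinearities in dimension at most three.

## 1. Introduction

### Setting

Let $H$ be a real Hilbert space with norm $\|\cdot\|$ and orthonormal basis $(e_n)_{n\ge1}$. Let $\Lambda e_n=\lambda_ne_n$ with $0<\lambda_1\le\lambda_2\le\cdots$, and put $\|x\|_{H^r}^2=\sum_n\lambda_n^r\langle x,e_n\rangle^2$. The main example is $\Lambda=-\Delta$ on $H=L^2(\mathcal D)$, with Dirichlet conditions on a bounded domain $\mathcal D\subset\mathbb R^d$.

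Let $W^Q=\sum_n\sqrt{q_n}\,B_ne_n$, where $q_n\ge0$ and the $B_n$ are independent standard Brownian motions. Throughout, we assume that for some $\beta\in(0,1]$,
$$\sum_n q_n\lambda_n^{\alpha-1}<\infty\qquad\text{for all }\alpha\in[0,\beta).\tag{1}$$

Let $f:H\to H$ be $L$-Lipschitz. For $\epsilon\in(0,1)$, consider
$$du^\epsilon=\frac{v^\epsilon}{\epsilon}\,dt,\qquad dv^\epsilon=\Big(-\frac{\Lambda u^\epsilon}{\epsilon}-\frac{v^\epsilon}{\epsilon^2}+\frac{f(u^\epsilon)}{\epsilon}\Big)dt+\frac1\epsilon\,dW^Q,$$
that is, $\epsilon^2\ddot u^\epsilon+\dot u^\epsilon+\Lambda u^\epsilon=f(u^\epsilon)+\dot W^Q$. The limit equation is
$$du^0=\big(-\Lambda u^0+f(u^0)\big)dt+dW^Q .$$
The initial data $(u_0^\epsilon,v_0^\epsilon,u_0^0)\in H\times H^{-1}\times H$ are independent of the noise.

We take for granted the standard fact that, under these assumptions, both equations have unique mild solutions with continuous paths, in $H\times H^{-1}$ and $H$ respectively [6, Chapters 5 and 7].

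### Previously known results

The convergence $u^\epsilon\to u^0$ is due to Cerrai and Freidlin [4]; see [5, 9] for multiplicative noise. For rates in finite dimension, see for instance [1]. The best previous rates that I know of in the present setting are the two main theorems of Bréhier and Lei, stated there for the Dirichlet Laplacian and bounded $(q_n)$.

**Theorem BL** ([3, Theorems 1 and 2]). *Let $T>0$. All bounds on the data below are uniform in $\epsilon$.*

**(S)** *Suppose that for all $\alpha\in[0,\beta)$ and $p<\infty$ the variables*
$$\|u_0^\epsilon\|_{H^\alpha},\quad \|v_0^\epsilon\|_{H^{\alpha-1}},\quad \|u_0^0\|_{H^\alpha},\quad \epsilon^{-\alpha}\|u_0^\epsilon-u_0^0\|$$
*are bounded in $L^p(\Omega)$. Then for all $\alpha\in[0,\beta)$ and $p\in[1,\infty)$,*
$$\sup_{t\le T}\big(\mathbb E\|u^\epsilon(t)-u^0(t)\|^p\big)^{1/p}\le C\epsilon^\alpha .$$

**(W)** *Suppose that for all $\alpha\in[0,\beta)$ the variables $\|u_0^\epsilon\|_{H^{2\alpha}}$, $\|v_0^\epsilon\|_{H^{2\alpha-1}}$, $\|u_0^0\|_{H^{2\alpha}}$ are bounded in $L^3(\Omega)$, and $\epsilon^{-\min(2\alpha,1)}\|u_0^\epsilon-u_0^0\|$ is bounded in $L^2(\Omega)$. Suppose that $f$ and $\varphi:H\to\mathbb R$ have bounded Fréchet derivatives of orders $1$ to $4$, and that $f$ satisfies the further Sobolev-space estimates of [3, Assumption 2.2]. Then for all $\alpha\in[0,\beta)$,*
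$$\sup_{t\le T}\big|\mathbb E\varphi(u^\epsilon(t))-\mathbb E\varphi(u^0(t))\big|\le C\epsilon^{\min(2\alpha,1)} .$$

The proof in [3] rests on families of smoothing estimates for the wave semigroup, obtained by treating overdamped and underdamped modes separately. Part (W) also uses an $\epsilon$-dependent Galerkin approximation, regularity estimates for the Kolmogorov equations of both dynamics, two Poisson correctors, and Malliavin integration by parts. I know of no other proof.

### What is new

The main contribution is a proof of Theorem BL that uses none of these tools. It yields the following stronger statement.

Call a map $F$ from $H$ to $H$ or $\mathbb R$ *$L$-regular* if it is $L$-Lipschitz and
$$\|F(x+\xi+\eta)-F(x+\xi)-F(x+\eta)+F(x)\|\le L\|\xi\|\|\eta\|\qquad(x,\xi,\eta\in H).\tag{2}$$
This holds for some $L$ whenever $DF$ is bounded and Lipschitz, because the expression inside the norm equals $\int_0^1[DF(x+\eta+\theta\xi)-DF(x+\theta\xi)]\xi\,d\theta$.

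**Theorem 1.** *Let $T>0$, $\gamma\in[0,1]$ and $\epsilon\in(0,1)$. Put $m_n=\min(\epsilon,\lambda_n^{-1/2})$ and*
$$M=\|u_0^\epsilon-u_0^0\|+\epsilon^\gamma\big(1+\|u_0^0\|+\|u_0^\epsilon\|_{H^\gamma}+\|v_0^\epsilon\|_{H^{\gamma-1}}\big).$$

**(a)** *For every $p\in[1,\infty)$,*
$$\sup_{t\le T}\big(\mathbb E\|u^\epsilon(t)-u^0(t)\|^p\big)^{1/p}\le C(\mathbb EM^p)^{1/p}+C\Big(\sum_nq_nm_n^2\Big)^{1/2}.$$

**(b)** *If $f$ and $\varphi:H\to\mathbb R$ are $L$-regular and $\mathbb EM<\infty$, then*
$$\sup_{t\le T}\big|\mathbb E\varphi(u^\epsilon(t))-\mathbb E\varphi(u^0(t))\big|\le C\,\mathbb EM+C\sum_nq_nm_n\lambda_n^{-1/2}.$$

*Here and in the proof, $C$ depends only on $T$, $p$, $L$, $\|f(0)\|$ and $\sum_nq_n/\lambda_n$.*

**Theorem 1 implies Theorem BL.** A minimum is at most a weighted geometric mean, so
$$m_n\le\epsilon^\gamma\lambda_n^{(\gamma-1)/2}.\tag{3}$$
Therefore
$$\sum_nq_nm_n^2\le\epsilon^{2\gamma}\sum_nq_n\lambda_n^{\gamma-1},\qquad \sum_nq_nm_n\lambda_n^{-1/2}\le\epsilon^\gamma\sum_nq_n\lambda_n^{\gamma/2-1}.$$

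For (S), take $\gamma=\alpha$. The first bound is $O(\epsilon^{2\alpha})$ by (1), and $(\mathbb EM^p)^{1/p}=O(\epsilon^\alpha)$ by hypothesis.

For (W), take $\gamma=\min(2\alpha,1)$. The second bound is $O(\epsilon^\gamma)$ because $\gamma/2\le\alpha<\beta$. Also $\mathbb EM=O(\epsilon^\gamma)$ because $\gamma\le2\alpha$ and $\lambda_1>0$. ∎

So (W) needs only two derivatives of $f$ and $\varphi$, only first moments of the data, and no Sobolev-space assumption on $f$. Section 4 gives endpoint rates and the extension to Nemytskii operators.

### Sources of the ideas

Writing both solutions as the image of "stochastic convolution plus remainder" under one deterministic Itô map is the method of Bréhier, Hairer and Stuart [2] for Galerkin approximations. With commuting noise, their first-order error term vanishes because the discarded modes are independent of the retained ones. That argument does not apply here, since the two convolutions and their difference are correlated in every mode. We use Lindeberg's replacement method [8] on the modes instead.

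Energy identities for the damped oscillator are classical, and are also used for this problem in [3, 9]. Everything we need about them, and about the Itô map, is proved below.

## 2. Three lemmas

### The oscillator

For $\lambda>0$, let $h(s)=e^{-\lambda s}$, and let $g,k$ solve
$$g'=-\lambda k,\qquad \epsilon^2k'=g-k,\qquad g(0)=1,\quad k(0)=0.\tag{4}$$
Differentiating shows that $g$ and $\epsilon k$ are the solutions of $\epsilon^2y''+y'+\lambda y=0$ with $(y(0),\epsilon y'(0))$ equal to $(1,0)$ and $(0,1)$ respectively.

**Lemma 2.** *Let $m=\min(\epsilon,\lambda^{-1/2})$ and $L^2=L^2(0,\infty)$. Then*
$$\|k\|_{L^2},\ \|h\|_{L^2}\le\lambda^{-1/2},\qquad \|k-h\|_{L^2}\le2m,$$
*and, pointwise on $[0,\infty)$,*
$$\epsilon|k|\le m,\qquad |g-h|\le2\lambda^{1/2}m .$$

*Proof.* Put $w=g-k$. By (4),
$$(g^2+\epsilon^2\lambda k^2)'=-2\lambda k^2,\qquad (w^2+\epsilon^2\lambda k^2)'=-2\epsilon^{-2}w^2 .$$
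Both energies are nonnegative and equal $1$ at time $0$. Hence
$$|g|\le1,\qquad \epsilon|k|\le\lambda^{-1/2},\qquad \|k\|_{L^2}^2\le\frac1{2\lambda}=\|h\|_{L^2}^2,\qquad \|w\|_{L^2}^2\le\frac{\epsilon^2}2 .$$
Solving the second equation in (4) for $k$ gives
$$|k(s)|=\Big|\epsilon^{-2}\int_0^se^{-(s-r)/\epsilon^2}g(r)\,dr\Big|\le1-e^{-s/\epsilon^2}\le1.\tag{5}$$
Thus $\epsilon|k|\le m$.

Next put $b=g-h$ and $\delta=k-h$. Then $w=b-\delta$, $b'=-\lambda\delta$ and $b(0)=0$. It follows that $w^2=b^2+\delta^2+(b^2)'/\lambda$. Integrating,
$$\frac{b(s)^2}{\lambda}+\int_0^s\delta^2\le\int_0^sw^2\le\frac{\epsilon^2}{2}.$$
So $|b|\le\epsilon\lambda^{1/2}$ and $\|\delta\|_{L^2}\le\epsilon$. The triangle inequality gives the complementary bounds $|b|\le2$ and $\|\delta\|_{L^2}\le2\lambda^{-1/2}$. ∎

Write $g_n,k_n,h_n$ for these functions when $\lambda=\lambda_n$. Let $G(s),K(s),S(s)$ be the diagonal operators with eigenvalues $g_n(s),k_n(s),h_n(s)$. They are contractions on $H$, and $S(s)=e^{-s\Lambda}$.

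The position component of the free wave flow is $(x,y)\mapsto G(s)x+\epsilon K(s)y$. With $*$ denoting convolution in time, the mild formulations therefore read
$$u^\epsilon=a^\epsilon+Z^\epsilon+K*f(u^\epsilon),\qquad u^0=a^0+Z^0+S*f(u^0).\tag{6}$$
Here
$$a^\epsilon=Gu_0^\epsilon+\epsilon Kv_0^\epsilon,\qquad a^0=Su_0^0,\qquad Z^\epsilon=\sum_nX_n,\qquad Z^0=\sum_nY_n,$$
$$X_n(s)=\sqrt{q_n}\int_0^sk_n(s-r)\,dB_n(r)\,e_n,\qquad Y_n(s)=\sqrt{q_n}\int_0^sh_n(s-r)\,dB_n(r)\,e_n .$$
The processes $Z^\epsilon$ and $Z^0$ are continuous, being the solutions for $f=0$ and zero data.

### Stochastic convolutions

From now on, fix $t\in[0,T]$. No constant will depend on $t$. For $z\in\mathcal X=C([0,t];H)$, and likewise for scalar functions, put
$$|z|_t=\|z(t)\|+\|z\|_{L^2(0,t;H)} .$$
Using this norm instead of the supremum norm avoids maximal inequalities.

**Lemma 3.** *Suppose that $Z(s)=\sum_n\sqrt{q_n}\int_0^s\psi_n(s-r)\,dB_n(r)\,e_n$ is continuous, where the $\psi_n\in L^2$ are deterministic. Then for every $p\in[1,\infty)$,*
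$$(\mathbb E|Z|_t^p)^{1/p}\le C\Big(\sum_nq_n\|\psi_n\|_{L^2}^2\Big)^{1/2}.$$

*Proof.* We may assume $p\ge2$. Jensen's inequality gives $\mathbb E|Z|_t^p\le C\sup_{s\le t}\mathbb E\|Z(s)\|^p$. Each $\langle Z(s),e_n\rangle$ is a centered Gaussian of variance at most $q_n\|\psi_n\|_{L^2}^2$. By Minkowski's inequality in $L^{p/2}(\Omega)$,
$$(\mathbb E\|Z(s)\|^p)^{2/p}\le\sum_n\big(\mathbb E|\langle Z(s),e_n\rangle|^p\big)^{2/p}\le C\sum_nq_n\|\psi_n\|_{L^2}^2 .\qquad∎$$

### The Itô map

We use Gronwall's lemma in the following form. For continuous $\rho,\sigma\ge0$,
$$\rho(s)\le\sigma(s)+L\int_0^s\rho\quad\text{on }[0,t]\qquad\Longrightarrow\qquad|\rho|_t\le C|\sigma|_t .\tag{7}$$
Indeed, the hypothesis implies $\rho(s)\le\sigma(s)+Le^{LT}\int_0^t\sigma$.

For $z\in\mathcal X$, let $\Gamma(z)\in\mathcal X$ be the unique solution of
$$y=z+S*f(y),$$
given by Picard iteration.

**Lemma 4.** *For $z,\tilde z\in\mathcal X$,*
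$$|\Gamma(z)-\Gamma(\tilde z)|_t\le C|z-\tilde z|_t .\tag{8}$$
*If $f$ and $\varphi$ are $L$-regular, then $\Phi(z)=\varphi(\Gamma(z)(t))$ is $C$-Lipschitz for $|\cdot|_t$, and for all $z,\xi,\eta\in\mathcal X$,*
$$|\Phi(z+\xi+\eta)-\Phi(z+\xi)-\Phi(z+\eta)+\Phi(z)|\le C|\xi|_t|\eta|_t .\tag{9}$$

*Proof.* Since $\|S(s)\|\le1$, estimate (8) is (7) with $\rho=\|\Gamma(z)-\Gamma(\tilde z)\|$ and $\sigma=\|z-\tilde z\|$. The Lipschitz property of $\Phi$ follows.

For four points $y_{ij}\in H$, $i,j\in\{0,1\}$, write
$$\square y=y_{11}-y_{10}-y_{01}+y_{00},\qquad P=\|y_{10}-y_{00}\|\,\|y_{01}-y_{00}\|,$$
and let $y^*=y_{10}+y_{01}-y_{00}$. For any map $F$,
$$\square F(y)=\big[F(y_{11})-F(y^*)\big]+\big[F(y^*)-F(y_{10})-F(y_{01})+F(y_{00})\big].\tag{10}$$
Now $y_{11}-y^*=\square y$, and the second bracket has the form appearing in (2). So if $F$ is $L$-regular,
$$\|\square F(y)\|\le L\|\square y\|+LP .\tag{11}$$

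Take $y_{ij}=\Gamma(z+i\xi+j\eta)$, so that $\square y$ and $P$ are functions of time. By (8) and Cauchy–Schwarz,
$$P(t)+\int_0^tP\le C|\xi|_t|\eta|_t .$$
The inputs $z+i\xi+j\eta$ cancel in the alternating sum, so $\square y=S*\square f(y)$. Thus (11) gives
$$\|\square y(s)\|\le C|\xi|_t|\eta|_t+L\int_0^s\|\square y\|\qquad(s\le t).\tag{12}$$
By (7), $\|\square y(t)\|\le C|\xi|_t|\eta|_t$. Applying (11) to $\varphi$ and the points $y_{ij}(t)$ proves (9). ∎

## 3. Proof of Theorem 1

We may assume that $\mathbb EM^p<\infty$, where $p=1$ in part (b).

### Step 1. Both solutions are values of the same map

By (6),
$$u^0=\Gamma(a^0+Z^0),\qquad u^\epsilon=\Gamma(a^0+Z^\epsilon+R),\tag{13}$$
where
$$R=a^\epsilon-a^0+(K-S)*f(u^\epsilon).$$
We claim that
$$(\mathbb E|R|_t^p)^{1/p}\le C(\mathbb EM^p)^{1/p}.\tag{14}$$

Lemma 2 and (3) give $|g_n-h_n|\le2\epsilon^\gamma\lambda_n^{\gamma/2}$ and $\epsilon|k_n|\le\epsilon^\gamma\lambda_n^{(\gamma-1)/2}$. Hence, at every time,
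$$\|a^\epsilon-a^0\|\le\|(G-S)u_0^\epsilon\|+\|S(u_0^\epsilon-u_0^0)\|+\|\epsilon Kv_0^\epsilon\|\le2M .$$
In particular, $\epsilon\|a^\epsilon\|\le3M$. Note also that $\epsilon\le M$.

Next apply Cauchy–Schwarz in time to each coordinate, using $\|k_n-h_n\|_{L^2}\le2\epsilon$. For $s\le t$ this gives
$$\big\|\big((K-S)*f(u^\epsilon)\big)(s)\big\|\le2\epsilon\,\|f(u^\epsilon)\|_{L^2(0,t;H)}\le C\epsilon\,(1+|u^\epsilon|_t).$$
Since $\|K(s)\|\le1$, equations (6) and (7) give $|u^\epsilon|_t\le C(1+|a^\epsilon|_t+|Z^\epsilon|_t)$. Altogether,
$$|R|_t\le C\big(M+\epsilon|Z^\epsilon|_t\big).$$
By Lemmas 2 and 3, $(\mathbb E|Z^\epsilon|_t^p)^{1/p}\le C(\sum_nq_n/\lambda_n)^{1/2}$. This proves (14).

### Step 2. The strong error

By (8) and (13),
$$\|u^\epsilon(t)-u^0(t)\|\le C|R|_t+C|Z^\epsilon-Z^0|_t .$$
Apply (14) to the first term. Apply Lemma 3 to the second, with $\psi_n=k_n-h_n$ and $\|\psi_n\|_{L^2}\le2m_n$. This proves (a).

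### Step 3. The weak error

Since $\Phi$ is Lipschitz, all expectations below are finite. By (13) and (14),
$$\big|\mathbb E\varphi(u^\epsilon(t))-\mathbb E\varphi(u^0(t))\big|\le C\,\mathbb EM+\big|\mathbb E\Phi(a^0+Z^\epsilon)-\mathbb E\Phi(a^0+Z^0)\big| .\tag{15}$$

We exchange the modes one at a time. Put
$$U_n=a^0+\sum_{j\le n}X_j+\sum_{j>n}Y_j,\qquad V_n=a^0+\sum_{j<n}X_j+\sum_{j>n}Y_j .$$
Then $U_0=a^0+Z^0$, $U_n=V_n+X_n$ and $U_{n-1}=V_n+Y_n$.

Replacing $B_n$ by $-B_n$ preserves the joint law of the data and the noise. It leaves $V_n$ unchanged and reverses the signs of $X_n$ and $Y_n$. Hence
$$2\,\mathbb E\big[\Phi(U_n)-\Phi(U_{n-1})\big]=\mathbb E\big[\Phi(V_n+X_n)-\Phi(V_n+Y_n)-\Phi(V_n-Y_n)+\Phi(V_n-X_n)\big].$$
The integrand on the right is exactly the second difference in (9), with
$$z=V_n-X_n,\qquad\xi=X_n+Y_n,\qquad\eta=X_n-Y_n .$$
By (9), Cauchy–Schwarz, Lemma 3 for a single mode, and Lemma 2,
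$$\begin{aligned}\big|\mathbb E\Phi(U_n)-\mathbb E\Phi(U_{n-1})\big|&\le C\big(\mathbb E|X_n+Y_n|_t^2\big)^{1/2}\big(\mathbb E|X_n-Y_n|_t^2\big)^{1/2}\\&\le Cq_n\|k_n+h_n\|_{L^2}\|k_n-h_n\|_{L^2}\\&\le Cq_n\lambda_n^{-1/2}m_n .\end{aligned}\tag{16}$$

Finally, Lemmas 2 and 3 give
$$\mathbb E|a^0+Z^\epsilon-U_n|_t\le C\Big(\sum_{j>n}q_j/\lambda_j\Big)^{1/2}\longrightarrow0,$$
so $\mathbb E\Phi(U_n)\to\mathbb E\Phi(a^0+Z^\epsilon)$. Summing (16) over $n$ and inserting the result in (15) proves (b). ∎

This completes the proof of Theorem 1, and hence of both parts of Theorem BL.

## 4. Complements

Nothing in this section is needed for Theorem BL.

### Endpoint rates

Suppose that $(\mathbb EM^p)^{1/p}=O(\epsilon)$ with $\gamma=1$. This holds, for example, for fixed deterministic data $u_0^\epsilon=u_0^0\in H^1$ and $v_0^\epsilon=v_0\in H$. Theorem 1 then gives the following bounds, where $\kappa>0$ is arbitrarily small.

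| Noise | Error | Bound in [3] | Theorem 1 |
|---|---|---|---|
| trace class | strong | $\epsilon^{1-\kappa}$ | $\epsilon$ |
| trace class | weak | $\epsilon$ | $\epsilon$ |
| space-time white on $(0,1)$ | strong | $\epsilon^{1/2-\kappa}$ | $\epsilon^{1/2}$ |
| space-time white on $(0,1)$ | weak | $\epsilon^{1-\kappa}$ | $\epsilon\,(1+\log(1/\epsilon))$ |

For the first two rows, use $m_n\le\epsilon$. For the last two, $q_n=1$ and $\lambda_n=\pi^2n^2$, and one splits the sums at $n=1/\epsilon$. I do not claim that the logarithm is necessary.

### Sharpness

The noise term in Theorem 1(a) is sharp for every $Q$. Take $f=0$ and zero data. For $s\le m_n^2/4$ we have $|k_n(s)|\le1/4$ by (5), while $h_n(s)\ge3/4$. By the Itô isometry,
$$\mathbb E\|u^\epsilon(t)-u^0(t)\|^2\ge\frac1{16}\sum_nq_nm_n^2\qquad\text{for }t\ge\epsilon^2/4 .$$

Under the hypotheses of (W), the weak order cannot exceed $1$ in general. Take $f=0$, $u_0^\epsilon=u_0^0=0$, $v_0^\epsilon=e_1$ and $\varphi=\langle\cdot,e_1\rangle$. The weak error is $\epsilon|k_1(t)|$, and Lemma 2 gives
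$$\sup_{t\le T}|k_1(t)|\ge T^{-1/2}\big(\|h_1\|_{L^2(0,T)}-2\epsilon\big).$$

### Nemytskii nonlinearities

A map $f(u)=F\circ u$ on $L^2(\mathcal D)$, with $F$ Lipschitz and not affine, never satisfies (2). To see this, take $x,\xi,\eta$ to be suitable fixed multiples of the indicator of a small set $A$. The two sides of (2) are then of orders $|A|^{1/2}$ and $|A|$.

Thus the hypotheses of Theorem BL(W) exclude, for example, $f(u)=\sin u$. The proof above covers such maps after one change. The use of heat smoothing for this purpose is standard in weak error analysis; see for instance [10].

**Proposition 5.** *Let $\Lambda=-\Delta$ with Dirichlet conditions on a bounded domain $\mathcal D\subset\mathbb R^d$, $d\le3$. Let $f(u)=F\circ u$, where $F:\mathbb R\to\mathbb R$ satisfies $|F'|\le L$ and $F'$ is $L$-Lipschitz. If $\mathbb EM<\infty$, then the estimate of Theorem 1(b) holds for every $L$-regular $\varphi$.*

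*Proof.* Redefine $|z|_t=\|z(t)\|+\|z\|_{L^{10}(0,t;H)}$. The proofs of Lemma 3 (now taking $p\ge10$), of (7) and (8), and of Steps 1–3 are unchanged, provided that (9) holds. Property (2) of $f$ was used only to obtain (12), so it suffices to prove (12) again.

The first bracket in (10), applied to $f$, still has $H$-norm at most $L\|\square y\|$. The second has $L^1(\mathcal D)$-norm at most $LP$, by the scalar version of (2) and Cauchy–Schwarz.

The Dirichlet heat kernel is nonnegative and bounded above by the heat kernel of $\mathbb R^d$ [7]. Hence $\|S(s)\|_{L^1\to L^2}\le(8\pi s)^{-d/4}$, and so
$$\|\square y(s)\|\le L\int_0^s\|\square y\|+C\int_0^s(s-r)^{-d/4}P(r)\,dr .$$
Apply Hölder's inequality with exponents $(5/4,10,10)$ to the kernel and the two factors of $P$. Since $5d/16<1$, estimate (8) bounds the last integral by $C|\xi|_t|\eta|_t$. This is (12). ∎

## References

1. C.-E. Bréhier, *Uniform strong and weak error estimates for numerical schemes applied to multiscale SDEs in a Smoluchowski–Kramers diffusion approximation regime*, J. Comput. Dyn. 10 (2023), 387–424.
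2. C.-E. Bréhier, M. Hairer and A. M. Stuart, *Weak error estimates for trajectories of SPDEs under spectral Galerkin discretization*, J. Comput. Math. 36 (2018); arXiv:1602.04057.
3. C.-E. Bréhier and Z. Lei, *Strong and weak rates of convergence in the Smoluchowski–Kramers approximation for stochastic partial differential equations*, arXiv:2604.14752 (2026).
4. S. Cerrai and M. Freidlin, *On the Smoluchowski–Kramers approximation for a system with an infinite number of degrees of freedom*, Probab. Theory Related Fields 135 (2006), 363–394.
5. S. Cerrai and M. Freidlin, *Smoluchowski–Kramers approximation for a general class of SPDEs*, J. Evol. Equ. 6 (2006), 657–689.
6. G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
7. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
8. J. W. Lindeberg, *Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung*, Math. Z. 15 (1922), 211–225.
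9. M. Salins, *Smoluchowski–Kramers approximation for the damped stochastic wave equation with multiplicative noise in any spatial dimension*, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019), 86–122.
10. X. Wang, *Weak error estimates of the exponential Euler scheme for semi-linear SPDEs without Malliavin calculus*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1408.0713.
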